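\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}\def\m{\mathfrak{m}}\def\fc{\mathfrak{c}}
\def\fb{\mathfrak{b}}\def\fl{\mathfrak{l}}\def\fp{\mathfrak{p}}
\def\fz{\mathfrak{z}}\def\fu{\mathfrak{u}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\E{\mathcal{E}}
\def\I{\mathcal{I}}\def\K{\mathcal{K}}\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}\def\N{\mathcal{N}}\def\OO{\mathcal{O}}
\def\X{\mathcal{X}}\def\HH{\mathcal{H}}
\def\RH{\mathrm{RH}}\def\aut{\mathrm{aut}}\def\git{/\!\!/}
\begin{document}
\title{\Large\bf B\"acklund Transformations of Okamoto Type\\
for Arbitrary Simple Groups\\ and the Riemann-Hilbert Correspondence}
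\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okamoto's symmetry of the sixth Painlev\'e equation is not a gauge
transformation. For $GL_N$ it is explained by Katz's middle convolution,
an operation that has had no counterpart for a general structure group.
We construct B\"acklund transformations of this kind for the Schlesinger
systems of an arbitrary simple group $G$, under explicit numerical
conditions on the local conjugacy classes. We prove that the
Riemann-Hilbert correspondence turns them into algebraic isomorphisms
between $G$-character varieties with different local monodromies,
commuting with the pure braid group. In particular, we find hidden
symmetries of $E_6$-Schlesinger systems, and families of $E_6$- and
$E_7$-character varieties with symmetry $W(E_7)$ and $W(E_8)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Four of the five reflections generating the B\"acklund group of the sixth
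Painlev\'e equation are gauge transformations of the associated linear
equation. The fifth one, Okamoto's $s_0$, changes the local monodromy.
Inaba, Iwasaki and Saito \cite{IIS} showed that it nevertheless has a
simple meaning: the character varieties before and after the
transformation are the same cubic surface, and $s_0$ covers the identity.
They closed their paper by asking whether the phenomenon behind this is
accidental or universal, and whether it can help to find B\"acklund
transformations of other equations.

For the general linear group the situation is now well understood.
Okamoto's transformation is an instance of Katz's middle convolution
\cite{Katz}, equivalently of a Fourier-Laplace transformation
\cite{Boalch}. The convolution is algebraic on both sides of the
Riemann-Hilbert correspondence \cite{DR,CBS} and preserves isomonodromic
deformations \cite{HF}. However, it is an operation on vector spaces.
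If it is applied to a $G$-connection in some linear representation, the
$G$-structure is in general lost. To our knowledge, symmetries of this
kind for other groups have been obtained only by returning to type $A$,
as in the identification of certain $G_2$-character varieties with cubic
surfaces \cite{BP}. There is physical evidence that many more exist.
The tables of Chacaltana, Distler, Trimm and Zhu \cite{CDT,CDTZ} contain
field theories attached to Hitchin systems of exceptional type whose
flavour symmetry is larger than the one visible at the poles. The larger
Weyl group is then expected to act on the local exponents.

The purpose of this paper is to construct such symmetries for every
simple group, without any integral transformation. We start on a
hyperplane of exponents over which connections can become reducible.
There we find a semi-invariant, which identifies two opposite line
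bundles away from the reducible locus. A weight argument shows that this
identification propagates off the hyperplane, and what it produces is a
reflection. Finally we prove that the induced map of character varieties
is polynomial, by comparing the size of a connection with that of its
monodromy.

Several ideas come from earlier work. That symplectic singularities in
codimension two give rise to Weyl groups on deformation spaces is due to
Markman \cite{Markman} and Namikawa \cite{Namikawa}. Their theorems
concern projective or affine varieties, and do not say whether the group
preserves the space of exponents. Our extension argument uses the twistor
deformations of Kaledin \cite{Kaledin}. Its local model is the
Gelfand-Graev action \cite{GK}, and it is close in spirit to the Weyl
group actions of Noumi and Yamada \cite{NY}. Our numerical conditions are
modelled on the inequalities of Crawley-Boevey \cite{CB} and on the very
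good stacks of Beilinson and Drinfeld \cite{BD}.

\section{Statement of the Main Result}\label{sec:main}

Let $G$ be a simple, simply connected complex group with Lie algebra $\g$
and maximal torus $T$. We identify $\g$ with $\g^*$ by an invariant form
$(\,,\,)$. Fix proper Levi subgroups $L_1,\dots,L_n$ containing $T$, with
Lie algebras $\fl_i$ and centres $\fz_i\subset\fl_i$. The space of
exponents is $\K=\fz_1\oplus\dots\oplus\fz_n$. A {\it root hyperplane} is
a hyperplane $\alpha(\kappa_i)=0$, where $\alpha$ is a root outside
$L_i$. We call $\kappa\in\K$ {\it regular} if it lies on none of them.
For regular $\kappa$ put
\[
N_\kappa=\Bigl\{(A_i)\in\prod G\kappa_i:\ \sum A_i=0\Bigr\},\qquad
\E(\kappa)=N_\kappa\git G .
\]
This is the moduli space of Fuchsian systems $d-\sum A_i\,dz/(z-t_i)$.
Its expected dimension is $2d=\sum\dim G/L_i-2\dim G$. The isomonodromic
deformation is the Schlesinger system, with Hamiltonians
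\begin{equation}\label{eqn:ham}
h_i=\sum_{j\ne i}\frac{(A_i,A_j)}{t_i-t_j}.
\end{equation}

To let $\kappa$ vary, choose parabolic subgroups $P_i$ with Levi factors
$L_i$ and nilradicals $\fu_i\subset\fp_i$. Put
\[
F=\prod G/P_i,\qquad \tilde\g_i=G\times_{P_i}(\fz_i+\fu_i),\qquad
N=\Bigl\{\sum A_i=0\Bigr\}\subset\prod\tilde\g_i ,
\]
and let $R=H^0(N,\OO)^G$, graded by scaling the $A_i$. Then
$\E=\operatorname{Spec}R$ is a Poisson scheme over $\K$ whose regular
fibres are the $\E(\kappa)$. Let $\Gamma$ be the group of graded
automorphisms of $\E$ that restrict to the identity on the fibre over
$\kappa=0$.

Let $\M_t(\kappa)\supset\E(\kappa)$ be the moduli space of semistable
logarithmic $G$-connections on $\P^1$ with residues in $G\kappa_i$ at
$t_i$, on arbitrary bundles. The character variety is the reduced affine
variety
\[
\M_B(\kappa)=\{(M_i):\ M_i\sim\exp(2\pi\sqrt{-1}\kappa_i),\
M_1\cdots M_n=1\}\git G .
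\]
We call $\kappa$ {\it admissible} if $\alpha(\kappa_i)\notin\Z$ for all
roots $\alpha$ outside $L_i$, and if no sum $\sum_i(w_i\varpi,\kappa_i)$
is a nonzero integer, where $\varpi$ is a fundamental weight and the
$w_i$ lie in the Weyl group. This removes a locally finite union of
hyperplanes. For admissible $\kappa$ we have the Riemann-Hilbert
correspondence $\RH:\M_t(\kappa)\to\M_B(\kappa)$.

\begin{prob}
When is there a B\"acklund transformation that mixes the exponents at
different poles, and what does it do to the monodromy?
\end{prob}

Our answer is given in terms of dimensions of adjoint orbits. A {\it type}
is a tuple $(\xi;\xi_1,\dots,\xi_n)$ with $0\ne\xi\in\g$ and
$\xi_i\in\fl_i\cap\overline{G\xi}$, up to conjugation by
$G\times\prod L_i$. Its {\it corank} $k$ is the dimension of the centre of
the centralizer of the semisimple part $\xi_s$. Its {\it charge} is the
linear form $\kappa\mapsto\sum(\xi_i,\kappa_i)$ on $\K$. Its {\it defect}
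is the integer
\begin{equation}\label{eqn:defect}
\delta=\frac12\Bigl((n-2)\dim G\xi-\sum_i\dim L_i\xi_i\Bigr).
\end{equation}
We say that $(L_1,\dots,L_n)$ is {\it basic} if $\delta\ge k+1$ for every
type.

Let $\nu$ be a cocharacter of $T$ whose centralizer $M$ is a maximal
proper Levi subgroup, and let $\g=\bigoplus\g_j$ be the grading that it
defines. Put
\[
\kappa_0=\sum_i(\nu,\kappa_i),\qquad
e_j=(n-2)\dim\g_j-\sum_i\dim(\g_j\cap\fl_i).
\]
We say that $\nu$ is {\it balanced} if the following conditions hold.
\begin{enumerate}
\item[(B1)] $e_a=2$ for one $a>0$, and $e_j=0$ for all other $j>0$.
\item[(B2)] $H=\{\kappa_0=0\}$ is a hyperplane, and is not a root
hyperplane.
\item[(B3)] Every type whose charge lies in $\C\kappa_0$ has
$\delta\ge k+2$, apart from the {\it exceptional} types
$(c\nu;c\nu,\dots,c\nu)$, $c\in\C^*$.
\end{enumerate}
By (B1), the exceptional types have $k=1$ and $\delta=2$. All these
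conditions amount to finitely many inequalities.

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that $(L_1,\dots,L_n)$ is basic and $\nu$ is balanced. Then there
is a rational reflection $\sigma$ of $\K$, with mirror $H$, having the
following properties.
\begin{enumerate}
\item[$(1)$] There is a unique $s\in\Gamma$ covering $\sigma$. It is a
Poisson involution and is the identity over $H$. It carries solutions of
the Schlesinger system with exponents $\kappa$ to solutions with
exponents $\sigma\kappa$.
\item[$(2)$] If $\kappa$ and $\sigma\kappa$ are regular, then $s$ extends
to an algebraic isomorphism $\M_t(\kappa)\to\M_t(\sigma\kappa)$ for every
$t$.
\item[$(3)$] If $\kappa$ and $\sigma\kappa$ are admissible, there is an
isomorphism $r$ of affine algebraic varieties making the diagram
\[
\begin{CD}
\M_t(\kappa) @>s>> \M_t(\sigma\kappa)\\
@V\RH VV @VV\RH V\\
\M_B(\kappa) @>>r> \M_B(\sigma\kappa)
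\end{CD}
\]
commute. It is independent of $t$ and commutes with the pure braid group.
\end{enumerate}
\end{thm}

For $G=SL_2$ and $n=4$ every type has $\delta=2$, the coroot is balanced,
and $\sigma$ is Okamoto's reflection. For $G=SL_N$ and
$\nu=(N-1,-1,\dots,-1)$, condition (B1) says that the middle convolution
preserves the rank. For exceptional groups we obtain the following.

\begin{thm}\label{thm:examples}
Theorem $\ref{thm:main}$ applies in each of the following cases, with a
mirror that involves several poles.
\[
\begin{array}{c|c|l|c|l}
 &G&(L_1,\dots,L_n)&2d&\\ \hline
\mathrm{I}&E_6&(A_5,\ A_4+A_1,\ T)&8&\Gamma\supset W(E_7)\\
\mathrm{II}&E_6&(D_5,\ A_5,\ A_4+A_1,\ A_4+A_1)&18&\\
\mathrm{III}&E_6&(D_5,\ D_5,\ D_5,\ A_5,\ A_5)&24&
\sigma\text{ is given by }(\ref{eqn:III})\\
\mathrm{IV}&E_7&(D_6,\ A_6,\ T)&10&\Gamma\supset W(E_8)
\end{array}
\]
\end{thm}

We shall also see that $\Gamma$ is finite, and that its mirrors other than
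root hyperplanes can occur only where the basic inequality is an equality
(Proposition \ref{prop:group}).

The plan of the paper is as follows. A dimension estimate for parabolic
bundles is proved in \S\ref{sec:aut} and applied to moduli of connections
in \S\ref{sec:moduli}. The semi-invariant is found in \S\ref{sec:red};
see Lemma \ref{lem:key}. The group $\Gamma$ is discussed in
\S\ref{sec:group}, and $s$ is constructed in \S\ref{sec:constr}. The proof
of the Main Theorem is finished in \S\ref{sec:RH}, except for an analytic
lemma which is established in \S\ref{sec:growth}. Theorem
\ref{thm:examples} is proved in \S\ref{sec:find}. In
\S\S\ref{sec:moduli}--\ref{sec:RH} the hypotheses of Theorem
\ref{thm:main} are in force.

\section{Automorphisms of Parabolic Bundles}\label{sec:aut}

Fix $t$. Let $\B$ be the stack of $G$-bundles on $\P^1$ with a
$P_i$-reduction at each $t_i$. It is smooth and irreducible of dimension
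$d$. The trivial bundles form the open substack $[F/G]$, whose complement
is an irreducible divisor. For $b\in\B$, let $\aut(b)$ be the space of
sections $\xi$ of the adjoint bundle whose value at $t_i$ lies in the
chosen parabolic subalgebra. The characteristic polynomial of
$\operatorname{ad}\xi$ is constant. So a nonzero $\xi$ has a type, formed
by its value at a general point and the Levi projections of its values at
the $t_i$.

Types fall into finitely many {\it families}. In each family only the
semisimple part moves, over an open subset of the centre of a Levi
subalgebra, and $\delta$ and $k$ are constant.

\begin{lem}\label{lem:dim}
The pairs $(b,\xi)$ whose type lies in a given family form a constructible
substack of dimension at most $d-\delta+k$.
\end{lem}
\begin{proof}
Fix the conjugacy class of $\xi_s$; this accounts for $k$ parameters. The
section $\xi_s$ reduces the structure group to its centralizer $C$, and
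the nilpotent part $\eta$ of $\xi$ is a section of the new adjoint bundle.
Let $\fc=\bigoplus\fc_j$ be the Jacobson-Morozov grading attached to the
general value of $\eta$, and $Q\subset C$ the parabolic subgroup with Lie
algebra $\fc_{\ge0}$. The canonical $Q$-reduction at the generic point
extends over $\P^1$. Using the same letters for the associated bundles,
$\eta$ is a section of $\fc_{\ge2}$. Put
\[
c=\dim\fc_0+\dim\fc_1=\dim G-\dim G\xi,\qquad \ell=\dim T.
\]

Deformations of the $Q$-bundle with its section are governed by the
complex $\operatorname{ad}\eta:\fc_{\ge0}\to\fc_{\ge2}$. This map is
generically surjective, so the second hypercohomology vanishes, also after
twisting by $-\sum t_i$. Hence the stack of such objects is smooth, and so
is its evaluation map to $[\fc_{\ge2}/Q]^n$. By Riemann-Roch its dimension
is $-c-\deg\fc_1$. The map $\fc_{-1}\to\fc_1$ induced by $\eta$ is
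generically invertible, and $\fc_{-1}=\fc_1^*$. So
$2\deg\fc_1\ge\sum\epsilon_i$, where $\epsilon_i$ is the corank of this
map at $t_i$.

Now add at $t_i$ a Borel subalgebra of $\fc$ containing $\eta(t_i)$, in a
fixed position relative to $Q$. Represent the position by a graded Borel
subalgebra $\fb$. As the evaluation map is smooth, the dimension increases
by $\dim(\fc_0/\fb_0)+\dim(\fc_1/\fb_1)$. Since $\fb_{-1}$ is mapped into
$\fb_1$, we have $\epsilon_i\ge\dim\fb_{-1}-\dim\fb_1$. Also
$\dim\fb_{-1}+\dim\fb_1=\dim\fc_1$. Thus the increase, less
$\epsilon_i/2$, is at most $(c-\ell)/2$. A Borel subalgebra of $\g$
containing $\xi(t_i)$ is determined by one of $\fc$ up to finitely many
choices. So the bundles with a section $\xi$ and with Borel subalgebras
containing the $\xi(t_i)$ form a stack of dimension at most
$-c+n(c-\ell)/2$.

This stack maps onto the stack of pairs $(b,\xi)$. The fibres are products
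of the Springer fibres of $\xi_i\in\fl_i$, of dimensions
$(\dim L_i-\dim L_i\xi_i-\ell)/2$. Subtracting these, we obtain the bound
$-c+\frac12\sum(c-\dim L_i+\dim L_i\xi_i)=d-\delta$.
\end{proof}

\section{Moduli of Connections}\label{sec:moduli}

Let $\N$ be the stack of triples $(b,\hbar,\nabla)$, where $\nabla$ is a
logarithmic $\hbar$-connection whose residue at $t_i$ lies in
$\fz_i+\fu_i$. It maps to $\K\times\C$ by $(\kappa,\hbar)$, and $\C^*$
acts on it by scaling $\hbar$ and $\nabla$. It contains $[N/G]\times\C$ as
an open substack. A subscript $H$ will denote the part over $\kappa\in H$.
Over regular $\kappa$ the parabolic structure is determined by the
residues, so this part of $\N$ does not depend on the $P_i$. Let
$\Lambda\subset\K$ be the character lattice of $\prod L_i$. Each
$\lambda\in\Lambda$ gives a line bundle $\LL_\lambda$ on $\B$, hence on
$\N$, and $\operatorname{Pic}F=\Lambda$.

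Each $\xi\in\aut(b)$ defines a linear form on $\K\times\C$, namely its
charge plus $\hbar$ times its pairing with the Atiyah class. By Serre
duality, $b$ carries a connection with parameters $(\kappa,\hbar)$ exactly
when all these forms vanish at $(\kappa,\hbar)$. The connections then form
an affine space of dimension $d+\dim\aut(b)$. We call $\xi$ {\it neutral}
if its form vanishes on $H\times\C$.

Let $\B^\circ\subset\B$ and $F^\circ\subset F$ be the loci where
$\aut(b)=0$. Put $F_M=\prod M/(M\cap P_i)\subset F$; by (B1),
$\dim[F_M/M]=d-2$. Let $p:\N\to\HH$ be the projective morphism to the
stack of logarithmic $\hbar$-connections which forgets the parabolic
structure.

\begin{lem}\label{lem:stack}
$(1)$ The complement of $\B^\circ$ has codimension at least two. The
morphism $\N\to\K\times\C$ is a flat local complete intersection. Its
fibres are integral of dimension $2d$, and each contains an affine bundle
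over $\B^\circ$ as a dense open substack. The stack $\N$ is normal.

$(2)$ The stack $\N_H$ is a vector bundle over the locus of those $b$ that
have no nonzero neutral $\xi$. The rest of $\N_H$ contains exactly one
divisor $D$, and $D$ contains the whole fibre over a general point of
$F_M$.

$(3)$ If $\LL_\lambda$ is nef on $F$, then $R^jp_*\LL_\lambda=0$ for $j>0$
on $\N$ and on the preimage of any affine subspace of $\K\times\C$.
\end{lem}
\begin{proof}
Allow an auxiliary pole of high order. Then, locally on the stack of
$G$-bundles, the pairs $(\hbar,\nabla)$ form the kernel of a map of vector
bundles $V_0\to V_1$, and the residue map $V_0\to\g^n$ is surjective. So
$\N$ is cut out by functions in the smooth space
$V_0\times_{\g^n}\prod\tilde\g_i$, and every component of a fibre has
dimension at least $2d$.

Let $B\subset\B$ be a stratum on which $\dim\aut(b)=j\ge1$. By Lemma
\ref{lem:dim} and the basic inequality, $\dim B+j\le d-1$. So $B$ has
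codimension at least two, and the part of a fibre lying over $B$ has
dimension at most $2d-1$. This proves (1), except for normality.

Next let $W$ be $\K\times\C$ or $H\times\C$. Stratify $\B$ by the
dimension $j$ of the space of those $\xi$ whose forms vanish on $W$. Over
a stratum $B$, the preimage of $W$ is a vector bundle whose rank exceeds
the general rank by $j$. This piece therefore has codimension
$d-\dim B-j$. For $j\ge1$ this is at least two, by Lemma \ref{lem:dim} and
(B3), unless the general pair $(b,\xi)$ has exceptional type. Exceptional
types do not occur for $W=\K\times\C$, so $\N$ is normal by Serre's
criterion. A neutral pair of exceptional type is a parabolic $M$-bundle of
degree zero together with the scalar $c$. Since $\pi_1(M)\cong\Z$, these
pairs form an irreducible stack containing $[F_M/M]\times\C^*$ as an open
substack. Its dimension is $d-1$, which proves (2).

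The variety $\tilde\g_i$ has trivial canonical bundle, and is proper and
generically finite over its image in $\g$. By Kawamata-Viehweg vanishing,
nef line bundles on it have no higher cohomology. Flat base change and the
Koszul complex of the defining functions give (3).
\end{proof}

We use the following facts about the semistable locus $\HH^{ss}$. It has a
quasi-projective good moduli space \cite[Theorem 1]{HZ}. By semistable
reduction \cite{HZ}, every $\C^*$-orbit in this space has a limit at $0$.
The locus of nilpotent Higgs bundles is proper, by the properness of the
Hitchin map \cite{Faltings,HZ}.

Put $\N^{ss}=p^{-1}\HH^{ss}$, and let $\pi:\N^{ss}\to\X$ be the Stein
factorization of its map to the moduli space. Then $\X$ is a normal
variety, finite over the moduli space, so the same facts hold for $\X$. Its
structure sheaf is the integral closure of that of the moduli space in the
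functions on the regular part, so $\X$ does not depend on the $P_i$. For
regular $\kappa$, its fibre over $(\kappa,1)$ is $\M_t(\kappa)$.

Push-forward to a good moduli space is exact. Hence Lemma \ref{lem:stack}
shows that $\X$ is flat over $\K\times\C$, and that for nef $\LL_\lambda$
the sheaf $\pi_*\LL_\lambda$ commutes with restriction to affine subspaces
of $\K\times\C$. A parabolic reduction of degree zero of the trivial
bundle is constant. So the locus of trivial bundles is saturated in
$\HH^{ss}$, and $\E\times\C$ is an open subset of $\X$. The Koszul complex
also shows that $R$ is a quotient of $H^0(\prod\tilde\g_i,\OO)^G$. The
degree one part of the latter is $\bigoplus(\g/[\fp_i,\fp_i])^{P_i}$, so
\begin{equation}\label{eqn:R1}
R_0=\C,\qquad R_1=\K^* .
\end{equation}

Finally we recall the Poisson structure. Sections of the $\LL_\lambda$ are
functions on the torus bundle over $\N$ that parametrizes reductions to
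$[P_i,P_i]$. Where the underlying framed bundle has no infinitesimal
automorphism, this torus bundle is smooth over the $\hbar$-line and
carries the usual relative symplectic form, defined by Serre duality on
the deformation complex. On trivial bundles it is the reduction of
$\prod T^*(G/[P_i,P_i])$ by $G$. The excluded locus has codimension at
least two, by (B3) for the types of charge zero. Thus
$\bigoplus_\lambda\pi_*\LL_\lambda$ is a $\Lambda$-graded Poisson algebra.
The bracket has $\C^*$-weight $-1$, the function $\hbar$ is central, and
with a suitable sign convention
\begin{equation}\label{eqn:moment}
\{l,g\}=l(\lambda)\,g\qquad(l\in\K^*,\ g\in\pi_*\LL_\lambda).
\end{equation}

\section{Reducible Fuchsian Systems}\label{sec:red}

For regular $\kappa$, let $\omega$ be the restriction to $N_\kappa$ of the
symplectic form of $\prod G\kappa_i$. It has rank $2d$ at points with
finite stabilizer.

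\begin{lem}\label{lem:rank}
Let $Z\subset N_\kappa$ be an irreducible subvariety whose general tuple
lies in a proper parabolic subalgebra, and let $k$ be the corank of a
minimal such subalgebra. Then there is a family of types of corank $k$,
all of whose charges vanish at $\kappa$, such that the general rank of
$\omega|_Z$ is at most $2d-2(\delta-k)$.
\end{lem}
\begin{proof}
Conjugation by a varying element of $G$ does not change the pull-back of
$\omega$, because the moment map vanishes. So after a dominant base change
we may assume that all the tuples lie in one minimal such subalgebra, with
Levi subgroup $C$. The projection to $\fc^n$ is the limit under a
cocharacter, and so $\omega|_Z$ is pulled back from its image. By
minimality, a general projected tuple $(A_i)$ lies in no proper parabolic
subalgebra of $\fc$. Its centralizer in $\fc$ is then the centre. Hence
the space of such $\fc$-tuples is smooth, and $\omega$ has rank
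$\sum\dim CA_i-2(\dim C-k)$ on it. Write $A_i=g_i\kappa_i$, take $\xi$
general in the centre of $\fc$, and put $\xi_i=g_i^{-1}\xi$. The charge at
$\kappa$ is $\sum(\xi,A_i)=0$. Since
$\dim GA_i-\dim CA_i=\dim G\xi-\dim L_i\xi_i$, the rank is
$2d-2(\delta-k)$.
\end{proof}

Let $H^0\subset H$ be a nonempty affine open set of regular points, so
small that a family whose charges vanish at a point of $H^0$ has charges
vanishing on $H$. Let $S$ be the set of tuples $A_i\in M\kappa_i$ with
$\kappa\in H^0$ and $\sum A_i=0$ which lie in no proper parabolic
subalgebra of $\m=\operatorname{Lie}M$. It is smooth of pure dimension.

\begin{lem}\label{lem:S}
The variety $S$ is nonempty and irreducible, and it dominates $F_M$.
\end{lem}
\begin{proof}
Consider pairs $(b,\xi)$ with $b\in[F_M/M]$ and
$\xi\in\aut(b)\cap\m$. After a general multiple of $\nu$ is added, the
centralizer of $\xi_s$ lies in $M$. For such pairs, the extension of
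structure group to $G$ has finite fibres and preserves the dimension of
stabilizers. So Lemma \ref{lem:dim} bounds their dimension by $d-1$. It
gives the bound $d-2=\dim[F_M/M]$ if $\xi$ is neutral and not in $\C\nu$.

By the first bound, $\aut(b)\cap\m=\C\nu$ for general $b\in F_M$. Over
such $b$, the tuples $A_i\in(\fz_i+\fu_i)\cap\m$ with sum zero form a
vector bundle, which maps onto $H$. By the second bound and the count in
the proof of Lemma \ref{lem:stack}, the tuples over the other $b$ form a
set of smaller dimension. It remains to see that a general tuple of this
vector bundle lies in $S$. On the $\m$-tuples with fixed $\kappa\in H^0$
and with centralizer $\C\nu$ in $\m$, the form $\omega$ has rank $2d-2$.
If they all lay in proper parabolic subalgebras of $\m$, then Lemma
\ref{lem:rank} with $k\ge2$ and (B3) would bound this rank by $2d-4$.
\end{proof}

\begin{lem}\label{lem:cone}
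At each $x\in S$, a transversal slice to the $G$-orbit in $N_H$ is
analytically the product of a smooth germ, fixed by $\nu$, with the cone
\[
u_1v_1+u_2v_2=0,
\]
where the $u_j$ have weight $a$ and the $v_j$ have weight $-a$ under
$\nu$. There are $G$-stable prime divisors $E^+$, $E^-$ of $N_H$,
independent of $x$, which meet the slice exactly in $\{v=0\}$ and
$\{u=0\}$. A $G$-invariant rational function has the same order along
$E^+$ and $E^-$.
\end{lem}
\begin{proof}
We work over $H^0$, where $N_H$ is affine. The orbit of $x$ is closed
\cite{Richardson}, so $G_x$ is reductive. As $\g_x\cap\m=\C\nu$, it has
rank one. Choose $\lambda\in\Lambda$ with $\kappa_0(\lambda)\ne0$. The
character of $G_x$ on the fibre of $\LL_\lambda$ is nontrivial on $\nu$.
Hence $\g_x=\C\nu$, and $G_x$ centralizes $\nu$.

Take a Luna slice \cite{Luna} at $x$ in $\prod(G/L_i)\times H^0$, and put
$\mu=\sum A_i$. The image of $d\mu_x$ is $\nu^\perp$, so the condition
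$\mu\in\C\nu$ defines a smooth germ in the slice. For $j\ne0$, the weight
$j$ part of its tangent space has dimension
$\sum_i\dim\g_j/(\g_j\cap\fl_i)-2\dim\g_j=e_{|j|}$. The remaining equation
is $(\mu,\nu)=0$. This function is $\nu$-invariant and equals
$\kappa_0=0$ on the fixed locus. Its Hessian in the other directions is
nondegenerate, being given by the symplectic pairing of the weights $\pm a$.
This gives the normal form.

Let $q$ be the quotient map by $G$. By the slice theorem,
$q^{-1}(\overline{q(S)})$ meets the slice in $\{u=0\}\cup\{v=0\}$. Let
$E^\pm$ be the components containing these two sets. They are distinct.
Indeed, by the slice theorem again, a suitable positive or negative power
of $\LL_\lambda$ has an invariant section that does not vanish on all of
$\{v=0\}$, and its weight forces it to vanish on $\{u=0\}$. They do not
depend on $x$ because $S$ is connected.

The orders of a function on the cone along $\{u=0\}$ and $\{v=0\}$ are its
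lowest degrees in $u$ and in $v$. For a function of weight $ja$ they
differ by $j$. An invariant rational function is a ratio of two functions
of the same weight, which proves the last assertion.
\end{proof}

We keep the notation $E^\pm$ for the corresponding divisors of $\N_H$.
They define the same valuation on the function field of $\X_H$. Let
$\I_m\subset\OO_{\X_H}$ be the ideal of functions that vanish to order $m$
along either of them. It does not depend on the $P_i$.

\begin{lem}[Key Lemma]\label{lem:key}
There is $\chi\in\Lambda$ with $\kappa_0(\chi)\ne0$ such that the
following holds for every choice of the $P_i$. The stack $\N_H$ is normal,
and $\LL_\chi$ has a homogeneous rational section $f$ on $\N_H$ with
divisor $E^+-E^-$. Consequently,
\begin{equation}\label{eqn:key}
\pi_*\bigl(\LL_{m\chi}|_{\N_H^{ss}}\bigr)=f^m\,\I_{|m|}\qquad(m\in\Z).
\end{equation}
\end{lem}
\begin{proof}
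By Lemmas \ref{lem:stack} and \ref{lem:S}, the divisor $D$ contains $S$.
Along $S$ the singular locus has codimension three. So $\N_H$ is smooth at
the general point of $D$, hence in codimension one, and it is normal.

By Lemma \ref{lem:stack}(2), the class group of the variety $N_H$ is
generated by $\Lambda$ and $D$. Map it to the class group $\Z$ of the
analytic local ring at $x\in S$. Then $\Lambda$ goes to zero, while $E^+$
and $E^-$ go to the same generator, their difference being the divisor of
$v_2/u_1$. So $D$ has nonzero image and the kernel is the image of
$\Lambda$. Therefore $E^+-E^-$ is the divisor on $N_H$ of a rational
section $f$ of some $\LL_\chi$. Units on an affine bundle over $F^\circ$
are constant. So $f$ is unique up to a scalar, and hence is $G$-invariant
and homogeneous. On the slice it is $v_2/u_1$ times a local generator of
$\LL_\chi$, so that $\kappa_0(\chi)=\pm2a$.

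By Lemma \ref{lem:stack}, the nontrivial bundles contribute a single
divisor $\Theta$ to $\N_H$, and $\Theta$ dominates $H$. Let $m_0$ be the
order of $f$ along it. Let $\psi$ be a Chevalley involution of $G$ that
inverts $T$. Over the regular part of $H$, define an automorphism $\iota$
of $\N_H$ by applying $\psi$ to the structure group and changing the signs
of $\nabla$ and $\hbar$. It preserves $\kappa$, $\Theta$ and $S$, and
$\iota^*\LL_\chi=\LL_{-\chi}$. It reverses $\nu$, so it exchanges $E^+$
and $E^-$. Thus $f\cdot\iota^*f$ is a rational function with divisor
$2m_0\Theta$. On trivial bundles it does not involve $\hbar$ and is a unit
on each $N_\kappa$, so it is a function of $\kappa$ alone. Hence $m_0=0$.

For another choice of the $P_i$, the same $f$ has the required divisor
over regular $\kappa$. The preimage of a root hyperplane in $\N_H$ is
integral and principal, so we can correct $f$ by a product of powers of
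linear forms in $\kappa$.

Finally, a section of $\LL_{m\chi}$ is $f^mg$ with
$\operatorname{div}g+m(E^+-E^-)\ge0$. As $g$ has the same order along
$E^+$ and $E^-$, this means that $g$ is regular and lies in $\I_{|m|}$.
\end{proof}

\section{Group of B\"acklund Transformations}\label{sec:group}

For a subspace $W\subset\K$, let $R_W$ be the corresponding quotient of
$R$.

\begin{lem}\label{lem:rigid}
Let $W$ be $\K$ or a hyperplane other than a root hyperplane. Suppose that
$\delta\ge k+2$ for every type whose charge vanishes on $W$; for $W=\K$
this holds by {\rm(B3)}. Then every derivation $R\to R_W$ of negative
degree is zero. So is every derivation $R\to R_1R$ of degree zero.
\end{lem}
\begin{proof}
Let $N^\circ$ be the part of $N$ over $F^\circ$, which is a vector bundle.
Consider the $G$-stable open set on which $q:N^\circ\to\E$ is smooth of
relative dimension $\dim G$. For general $\kappa\in W$, its complement in
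$N^\circ_\kappa$ has codimension at least two. Indeed, $\omega$ has rank
$2d-2$ on a $G$-stable divisor, so by Lemma \ref{lem:rank} the reducible
tuples have codimension at least two. At an irreducible tuple the orbit is
closed, and the finite stabilizer acts symplectically on the fibres of the
slice, hence without reflections.

This open set also meets every fibre $N_\kappa$, including $N_0$. For by
\S\ref{sec:moduli}, the fibre of $\E$ is
$\operatorname{Spec}H^0(N_\kappa,\OO)^G$. It is integral of dimension $2d$
and is dominated by $N_\kappa$.

It follows that a derivation $R\to R_W$ lifts to a section of
$TN^\circ/\g$ on $N_W^\circ$, first outside codimension two and then
everywhere. In the second case of the lemma the section vanishes on
$N_0^\circ$. Its projection to $TF^\circ/\g$ is a fibrewise polynomial
that has negative degree, or has degree zero and vanishes at $\kappa=0$.
So the projection is zero and the vector field is vertical. Its degree
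then forces it to be zero, or a section of the bundle $N^\circ\to F^\circ$,
or a combination of such sections with coefficients in $\K^*$. Such a
section is a map $F^\circ\to\g^n$, and is constant since
$F\setminus F^\circ$ has codimension at least two. Its $i$-th component
lies in all the conjugates of $\fz_i+\fu_i$, so it is zero.
\end{proof}

\begin{prop}\label{prop:group}
The group $\Gamma$ is finite and acts faithfully on $\K$. If the mirror of
a reflection in $\Gamma$ is not a root hyperplane, then it is the zero set
of the charge of a type with $\delta=k+1$.
\end{prop}
\begin{proof}
The group $\Gamma$ is linear algebraic, and its Lie algebra is zero by
Lemma \ref{lem:rigid}. It acts on $\K$ by (\ref{eqn:R1}). An element that
fixes a subspace $W$ pointwise acts unipotently on $R_W$, hence trivially.
For $W=\K$ this gives faithfulness. If $\gamma$ is a reflection with
mirror $W=\{l=0\}$, then $(\gamma^*-1)/l$ induces a derivation $R\to R_W$
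of degree $-1$ which does not kill $l$. So the hypothesis of Lemma
\ref{lem:rigid} fails for $W$.
\end{proof}

\section{Construction of the Reflection}\label{sec:constr}

A function $g$ has weight $w$ if $g(zy)=z^wg(y)$ for $z\in\C^*$.

\begin{lem}\label{lem:weights}
Let $Y$ be a normal quasi-projective $\C^*$-variety in which every orbit
has a limit at $0$. Then $H^1(Y,\OO)$ has no negative weights.
\end{lem}
\begin{proof}
By normality, $H^1(Y,\OO)$ injects into the corresponding group of an
equivariant projective resolution. So we may assume that $Y$ is smooth.
The Bia{\l}ynicki-Birula strata of $Y$ are smooth and can be ordered so
that their successive unions are open. The local cohomology of $\OO$ along
a stratum with normal bundle $V$ is filtered by the cohomology of the
bundles $\operatorname{Sym}^jV\otimes\det V$ on the stratum. Near a fixed
point, the coordinates along the stratum have weights $\ge0$. The normal
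coordinates have negative weights, and they enter with negative exponents.
So all the weights are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$, $(1)$ and $(2)$]
{\it Step 1: two deformations of one algebra.}
Choose parabolic subgroups $P_i^+$ for which $\LL_\chi$ is nef, and
$P_i^-$ for which $\LL_{-\chi}$ is nef. With the corresponding maps
$\pi^\pm$, put
\[
\A^\pm=\bigoplus_{m\ge0}\pi^\pm_*\LL_{\pm m\chi}.
\]
These are graded Poisson algebras with $\A_0^\pm=\OO_\X$. They are
finitely generated, since nef line bundles on $F$ are globally generated.
By base change and (\ref{eqn:key}),
\begin{equation}\label{eqn:phi}
\A^+/\kappa_0\ \cong\ \bigoplus_{m\ge0}\I_m\ \cong\ \A^-/\kappa_0 .
\end{equation}
This isomorphism is the identity in degree zero. It is $\C^*$-equivariant
after the weights on $\A^-_m$ are shifted by a fixed multiple of $m$.
Passing to Veronese subalgebras, we may assume that $\A^\pm$ are generated
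in degree one. By (\ref{eqn:moment}), there are nonzero multiples
$\tau^+=-\tau^-$ of $\kappa_0$ with $\{\tau^\pm,g\}=g$ for $g\in\A_1^\pm$.

Let $Y$ be the $\operatorname{Proj}$ of (\ref{eqn:phi}). It is normal and
projective over $\X_H$, so Lemma \ref{lem:weights} applies to it. It is
birational to $\X_H$, so the two sides give it the same Poisson bracket.
Complete $\operatorname{Proj}\A^\pm$ along $Y$, and let $\hat\A^\pm$ be
the sheaf $\bigoplus_{m\in\Z}\hat\OO(m)$ on $Y$. By a {\it lifting} we
mean a graded Poisson isomorphism $\hat\A^+\to\hat\A^-$ which sends
$\tau^+$ to $\tau^-$ and reduces to (\ref{eqn:phi}).

{\it Step 2: local liftings.}
Omit the signs for a moment. Let $g$ be a local generator of $\hat\A_1$
and put $\partial_g=g^{-1}\{\,\cdot\,,g\}$ on $\hat\A_0$. This is a
derivation of the product and of the bracket, and $\partial_g\tau=1$. By
Taylor's formula, $\ker\partial_g$ maps isomorphically onto $\OO_Y$, and
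\[
\hat\A=(\ker\partial_g)[[\tau]][g^{\pm1}].
\]
Here $\ker\partial_g$ Poisson commutes with $\tau$ and $g$, and
$\{\tau,g\}=g$. Hence, for any two local generators $g^\pm$ that
correspond under (\ref{eqn:phi}), there is a unique lifting sending $g^+$
to $g^-$. It is equivariant if $g^\pm$ are homogeneous. It fixes $\hbar$
and the linear forms on $\K$ that vanish on $\chi$, since these lie in
$\ker\partial_g$.

Suppose that two liftings agree modulo $\tau^j$, where $j\ge1$. They
differ by an automorphism that sends $g$ to $g'=g(1+\tau^j\phi)$. Since
$\partial_{g'}\equiv\partial_g$ modulo $\tau^j$, elements of the two
kernels with the same reduction agree modulo $\tau^{j+1}$. So in degree
zero the automorphism is the identity modulo $\tau^{j+1}$. It follows that
$\phi\bmod\tau\in\OO_Y$ is independent of $g$ and is additive under
composition. It vanishes exactly when the two liftings agree modulo
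$\tau^{j+1}$.

{\it Step 3: gluing.}
Cover $Y$ by invariant affine open sets carrying equivariant liftings.
Suppose that these agree modulo $\tau^j$ on the overlaps, as they do for
$j=1$. The functions $\phi$ form a cocycle in $\OO_Y$ of weight $-j$. By
Lemma \ref{lem:weights}, it is the coboundary of a cochain of weight $-j$.
Changing the generators $g^-$ by this cochain, we make the liftings agree
modulo $\tau^{j+1}$. In the limit we obtain a global equivariant lifting.

Take its degree zero part and push it forward to $\X$. As $\X$ is normal,
the theorem on formal functions gives an equivariant Poisson automorphism
$\hat s$ of the completion of $\X$ along $\X_H$. It is the identity on
$\X_H$, fixes $\hbar$, and covers
\begin{equation}\label{eqn:sigma}
\sigma(\kappa)=\kappa-2\,\frac{\kappa_0(\kappa)}{\kappa_0(\chi)}\,\chi .
\end{equation}

{\it Step 4: algebraization.}
The ring $R[\hbar]$ of the open set $\E\times\C$ is nonnegatively graded,
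and $\kappa_0$ has weight one. So homogeneous elements of its completion
lie in $R[\hbar]$, and $\hat s$ comes from an automorphism $s$ of
$\E\times\C$. Regard $s$ as a birational map of $\X$, and let $g$ be
regular near $y\in\X_H$. Since $\X_H$ is integral, the rational function
$s^*g$ agrees with $\hat s^*g$ in the completed local ring at $y$. By
faithful flatness it is regular at $y$. Thus the domain of $s$ is an
invariant open set containing $\X_H$. Every orbit has its limit in $\X_H$,
so the domain is all of $\X$. The same holds for $s^{-1}$. Hence $s$ is an
equivariant automorphism of $\X$, which gives (2).

{\it Step 5: the B\"acklund property.}
The restriction of $s$ to $\E\times\{0\}$ is an element of $\Gamma$
covering $\sigma$. On $\E\times\C$ the map $s$ does not depend on $\hbar$,
since otherwise its first term involving $\hbar$ would give a nonzero
derivation of $R$ of negative degree. By Proposition \ref{prop:group}, $s$
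is determined by $\sigma$. So it is an involution, and it is independent
of $t$, because $\chi$ is. Finally, $s^*(A_i,A_j)-(A_i,A_j)$ lies in
$\kappa_0R_1$, and is a function of $\kappa$ by (\ref{eqn:R1}). Hence the
Poisson map $s$ preserves the vector fields of the Hamiltonians
(\ref{eqn:ham}).
\end{proof}

\section{Riemann-Hilbert Correspondence}\label{sec:RH}

Let $\kappa$ be admissible. By the residue theorem, every parabolic
reduction preserved by a connection with these exponents has degree zero,
so all such connections are semistable. Since $\operatorname{ad}\kappa_i$
has no nonzero integer eigenvalue, Deligne's extension
\cite{Deligne,Boalch2} is inverse to the monodromy map, also in
holomorphic families. Invariant holomorphic functions descend to quotients
by reductive groups. Therefore $\RH$ identifies the holomorphic functions
on $\M_t(\kappa)$ with those on $\M_B(\kappa)$. Thus $s$ induces a
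biholomorphic map $r_t:\M_B(\kappa)\to\M_B(\sigma\kappa)$, and the point
is to show that it is algebraic.

Embed $G$ in some $SL_N$. For $\rho=(M_i)$, let $\|\rho\|>1$ be the
infimum of $(\sum|M_i|^2)^{1/2}$ over all $G$-conjugates. By the
Kempf-Ness theorem it depends only on the point of $\M_B(\kappa)$. We need
the following lemma, whose proof is postponed to \S\ref{sec:growth}.

\begin{lem}\label{lem:growth}
Let $(E_m,\nabla_m)$ be logarithmic $\hbar_m$-connections of rank $N$ with
poles at $t$, where $0\ne\hbar_m\to0$, converging within a holomorphic
family to a Higgs bundle $(E,\theta)$. Suppose that the residues of
$\nabla_m/\hbar_m$ have fixed eigenvalues and that the local monodromies
are semisimple. If the monodromy matrices satisfy
$|\hbar_m|\log|M_{m,i}^{\pm1}|\to0$ in suitable bases, then $\theta$ is
nilpotent.
\end{lem}

\begin{proof}[Proof of Theorem $\ref{thm:main}$, $(3)$]
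Simpson \cite[Theorem 11.2]{Simpson} proved the following for a
quasi-projective variety with a linearized $\C^*$-action. If all limits at
$0$ exist and the fixed locus is proper, then the points without a limit
at $\infty$ form an open set with a proper geometric quotient. In $\X$,
this open set is the complement of the nilpotent Higgs bundles. So it
contains a compact set $\Omega$ that meets each of its orbits. We also use
the fact that a compact subset of a reductive quotient is contained in the
image of a compact set \cite{Neeman}. Thus $\Omega$ and $s(\Omega)$ are
represented by finitely many compact families of $\hbar$-connections.

Given $y\in\M_t(\kappa)$ with $\rho=\RH(y)$, choose $z$ with
$zy\in\Omega$. Then $zy$ has $\hbar=z$. There is a constant $C$,
independent of $y$, with
\begin{equation}\label{eqn:lower}
|z|^{-1}\le C\log\|\rho\| .
\end{equation}
Otherwise we would find a sequence with $|z_m|\log\|\rho_m\|\to0$, along
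which representatives of $z_my_m$ converge to a Higgs bundle that is not
nilpotent. This contradicts Lemma \ref{lem:growth}.

On the other hand, $z\,s(y)=s(zy)$ lies in $s(\Omega)$. Gronwall's
inequality along fixed loops gives $\log\|\RH(s(y))\|\le C'|z|^{-1}$.
Together with (\ref{eqn:lower}), this yields
\[
\|r_t(\rho)\|\le\|\rho\|^{CC'} .
\]
So the pull-back by $r_t$ of a regular function is a holomorphic function
of polynomial growth on the affine variety of tuples $(M_i)$. Such a
function is regular. The same applies to the inverse, so $r_t$ is an
algebraic isomorphism.

Now let $t$ vary near $t^0$ in the universal cover of the configuration
space. Let $A(t)$ be a solution of the Schlesinger system, with initial
value in a small open set. By (1), $s(A(t))$ is also a solution. Both have
constant monodromy, so $r_t=r_{t^0}$ on a nonempty open subset of
$\M_B(\kappa)$. This variety is irreducible by Lemma \ref{lem:stack}, so
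$r_t$ is constant. A deck transformation $\beta$ replaces $r_t$ by its
conjugate under the pure braid $\beta$. Hence $r$ commutes with the pure
braid group.
\end{proof}

\section{Growth of Monodromy}\label{sec:growth}

Lemma \ref{lem:growth} is a statement of WKB type; compare \cite{KNPS}.
We give a direct proof, which makes no assumption on the spectral curve.

\begin{proof}[Proof of Lemma $\ref{lem:growth}$]
We suppress the index $m$ and put $\varepsilon=|\hbar|$. Cover $\P^1$ by
finitely many discs, on neighbourhoods of whose closures the family is
trivialized. Arrange that each $t_i$ is the centre of one disc and lies
outside the closures of the others. Continue the given basis of flat
sections along fixed paths, to get a fundamental solution $Y$ on each
disc. On a disc with a pole at $z=0$, write the local monodromy of $Y$ as
$\sum e^{2\pi\sqrt{-1}\lambda_j}\Pi_j$, and replace $Y$ by
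$Y\sum z^{-\lambda_j}\Pi_j$. This matrix is holomorphic if the fixed
numbers $\lambda_j$ have sufficiently negative real parts. The projectors
$\Pi_j$ are fixed polynomials in the monodromy, so they have norm at most
$e^{o(1)/\varepsilon}$.

For $1\le j\le N$, the functions $\varepsilon\log|\wedge^jY|$ are
subharmonic, and they agree on overlaps up to $o(1)$. Away from the poles
they are uniformly Lipschitz up to $o(1)$, by the equation
$\hbar Y'=\theta_mY$, where $\theta_m\to\theta$ is the connection matrix.
Subtract their value $c_j$ at a base point. They become locally bounded
away from the poles, and bounded above near the poles by the maximum
principle. Every limit is thus a subharmonic function on $\P^1\setminus t$
that is bounded above, hence constant. Therefore
\begin{equation}\label{eqn:const}
\varepsilon\log|\wedge^jY|-c_j\to0
\end{equation}
locally uniformly away from the poles.

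Take any small disc $U$ without poles, with centre $z_0$. After a unitary
change of the flat basis, the columns $y_1,\dots,y_N$ of $Y$ are
orthogonal at $z_0$ and have decreasing norms there. Put
$w_j=y_1\wedge\dots\wedge y_j$ and $\varphi_j=\varepsilon\log|w_j|-c_j$.
Then $\varphi_j$ is subharmonic and uniformly Lipschitz. It vanishes at
$z_0$, and is at most $o(1)$ by (\ref{eqn:const}). So $\varphi_j\to0$
locally uniformly. We have
\[
\varepsilon^2\frac{|w_j'|^2}{|w_j|^2}
=2\varepsilon\,\partial\bar\partial\varphi_j+4|\partial\varphi_j|^2,\qquad
2|\partial\varphi_j|^2=\partial\bar\partial(\varphi_j^2)
-2\varphi_j\,\partial\bar\partial\varphi_j .
\]
Integrate against a cut-off function and use
$\partial\bar\partial\varphi_j\ge0$. We find that
$|\theta_mw_j|/|w_j|=\varepsilon|w_j'|/|w_j|$ tends to zero in
$L^2_{\mathrm{loc}}(U)$, where $\theta_m$ acts on $\wedge^j$ as a
derivation. So these ratios tend to zero for all $j$ along a sequence of
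points in a compact subset of $U$. At a limit point, $\theta$ kills the
Pl\"ucker vectors of a complete flag, and so it is nilpotent there. Since
$U$ is arbitrary, $\theta$ is nilpotent everywhere.
\end{proof}

\section{Finding B\"acklund Transformations}\label{sec:find}

The Main Theorem reduces the search for hidden symmetries to the
inspection of nilpotent orbits. For $\xi_i\in\fl_i$, the asymptotic cone
of $L_i\xi_i$ contains a nilpotent $L_i$-orbit of the same dimension, and
it lies in the asymptotic cone of $G\xi$. Put $\Delta=\dim G\xi$, which is
also the dimension of a nilpotent orbit. Then $\dim L_i\xi_i$ is at most
the largest dimension of a nilpotent $L_i$-orbit whose $G$-saturation has
dimension $\le\Delta$. Rescaling $\nu$ does not affect the conditions, and
below we take it to be a minuscule weight.

\begin{proof}[Proof of Theorem $\ref{thm:examples}$]
Let $G=E_6$. The first three rows below are the bounds for
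$\dim L_i\xi_i$, read off from the Bala-Carter tables \cite{CM}. The next
three rows are the resulting lower bounds for $\delta$.
{\small
\[
\begin{array}{c|cccccccccccccc}
\Delta&22&32&40&42&46&48&50&52&54&56&58&60&62&64\\ \hline
D_5&14&20&24&26&28&28&30&32&32&32&34&36&36&38\\
A_5&10&16&18&18&22&24&24&24&24&26&26&28&28&30\\
A_4+A_1&8&12&14&14&16&16&18&18&18&20&20&20&22&22\\ \hline
\mathrm{I}&2&2&4&5&4&4&4&5&6&5&6&6&6&6\\
\mathrm{II}&2&2&5&6&5&6&5&6&8&7&8&8&8&8\\
\mathrm{III}&2&2&6&6&5&6&6&6&9&10&10&8&11&9
\end{array}
\]}
For $\Delta\ge66$ we use the trivial bounds $40$, $30$, $22$. A type of
corank $k=1,\dots,6$ has $\Delta\ge32,48,60,66,70,72$ respectively. Hence
$\delta\ge2$ always, and $\delta\ge k+2$ unless $\xi$ is semisimple with
$\Delta=32$. In that case, up to a common scalar, $\xi$ and the $\xi_i$
are weights of the representation $\mathbf{27}$, and
$\delta=16(n-2)-\sum n_i$ with $n_i=\frac12\dim L_i\xi_i$. The number
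$n_i$ depends on the $L_i$-constituent that contains $\xi_i$:
\[
\begin{array}{lll}
D_5:&\mathbf{27}=16+10+1,&n_i=10,\ 8,\ 0;\\
A_5:&\mathbf{27}=15+6+6,&n_i=8,\ 5,\ 5;\\
A_4+A_1:&\mathbf{27}=(10,1)+(5,2)+(5,1)+(1,2),&n_i=6,\ 5,\ 4,\ 1.
\end{array}
\]
Place each $L_i$ so that $\nu$ lies in the first constituent. In all three
cases $e_1=2$, and $\delta=2$ only when every $\xi_i$ lies in the first
constituent. If $L_3=T$, a charge in $\C\kappa_0$ also forces
$\xi_3\in\C\nu$. So the data are basic, and (B1) and (B3) hold. The
projection of $\nu$ to $\fz_i$ is zero for $A_5$ and nonzero in the other
cases. Thus $\kappa_0$ involves at least two poles, which gives (B2).

Let $G=E_7$. By \cite[Table 1]{BLST}, the ratio $\dim L_i\xi_i/\Delta$ is
at most $5/9$ for $D_6$ and $5/13$ for $A_6$. With the trivial bounds $60$
and $42$, this gives
\[
\delta\ge\max\{7\Delta/234,\ (\Delta-102)/2\}.
\]
For $k=0,\dots,7$ we have $\Delta\ge34,54,86,102,114,120,124,126$. As
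$\delta$ is an integer, $\delta\ge\max\{2,k+1\}$. Place $L_1$ and $L_2$ so
that the weight $\nu$ of $\mathbf{56}$ lies in the constituents of
dimensions $32$ and $21$. Then $n_1=15$ and $n_2=10$ are the largest
possible values, and $e_1=27-25=2$. If a type has charge in $\C\kappa_0$,
then $\xi_3=c\nu$, and $\xi_s$ is conjugate to it. If $c=0$, then
$\delta\ge2=k+2$. If $c\ne0$ and $\xi$ is not semisimple, then
$\Delta\ge54+22$ and $\delta\ge3$. If $\xi$ is semisimple, then
$\delta=2$ only for the exceptional type, because the two constituents of
dimension $21$ have opposite nonzero charges. So $\nu$ is balanced.

It remains to identify the groups. In cases I and IV the Weyl group $W$ of
$G$ acts at the last pole. It lies in $\Gamma$, because the functions on
$\tilde\g_3$ are generated by the coordinates of $A_3$ and $\kappa_3$. By
Proposition \ref{prop:group}, $W$ and $\sigma$ generate a finite real
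reflection group. It is irreducible since $W$ does not preserve $H$. Its
rank exceeds that of $W$ by one, since $\kappa_0$ involves the second
pole. By the classification, it is $W(E_7)$ in case I and $W(E_8)$ in
case IV.

In case III take $L_1=L_2=L_3$. Permutations of the first three poles act
on $\E$. So do the changes of sign of $\kappa_4$ and $\kappa_5$, which
preserve the conjugacy classes. These maps normalize $\Gamma$ and preserve
$H$. A finite linear group has at most one involution with a given mirror,
so they commute with $\sigma$. This determines the direction of $\chi$ in
(\ref{eqn:sigma}), and we obtain
\begin{equation}\label{eqn:III}
\sigma(\kappa_i)=\kappa_i-\tfrac23(\kappa_1+\kappa_2+\kappa_3)\quad
(i=1,2,3),\qquad \sigma(\kappa_i)=\kappa_i\quad(i=4,5).
\end{equation}
\end{proof}

For $G=SL_2$ and $n=4$, the last argument gives
$\sigma(\kappa_i)=\kappa_i-\frac12\sum_j\kappa_j$, which is Okamoto's
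reflection in the present normalization.

Some questions remain open. In general we know $\sigma$ only through the
weight $\chi$ of the semi-invariant, and a closed formula for it would be
useful. Our construction does not give explicit formulas for $s$ or $r$;
can these maps be realized by an integral transformation? Finally, the
reflections found here correspond to those middle convolutions that
preserve the rank. Is there an analogue, changing the group $G$, of those
that do not?

\end{document}
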